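\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pog}{\langle G,m\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\acc}{s_{\rm acc}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Rigidity of Generic Periodic Frameworks\\ in Three Dimensions is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides, from its gain graph, whether a generic periodic framework in dimension $d\geq 3$ is rigid as an infinite structure. The same holds for ultrarigidity, where motions must be periodic with respect to some sublattice. Thus neither property has an effective characterisation of Laman or Henneberg type. In the plane we prove that both properties are undecidable for frameworks with rational coordinates.
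\end{abstract}

\section{Introduction}

Can we tell from the bonds of a crystal whether it is able to move? Rigidity theory models the crystal as a periodic framework of bars and joints, encoded by a finite graph with labels in $\Z^d$ (a gain graph). To exclude geometric accidents one takes the lattice, and the joints in one cell, to be generic. If the motions are required to keep the full periodicity, so that they take place on a torus of variable shape, then the situation is the same as for finite frameworks \cite{AR}.

\begin{thm}[Borcea and Streinu \cite{BS}]
For a given gain graph, either all generic frameworks are rigid on the fully variable torus or none is. The rank of a finite matrix determines which case occurs.
\end{thm}

In the plane this rank has combinatorial descriptions in the manner of Laman's theorem \cite{Laman}. They are due to Ross \cite{Ross} for the fixed torus, to Nixon and Ross \cite{NR} for a partially variable torus, and to Malestein and Theran \cite{MT} for the fully variable torus.

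A crystal, however, need not respect the unit cell that we chose to describe it. We call a periodic framework \emph{rigid} if it has no non-trivial continuous motion at all. We call it \emph{ultrarigid} if it has no non-trivial motion which is periodic with respect to a sublattice of finite index. Our main result is that, from dimension three on, the generic versions of these properties cannot be characterised by any condition that can be checked.

\begin{thm}\label{thm:main}
Let $d\geq 3$. From a Turing machine $M$ and an input word one can compute a $\Z^d$-gain graph $\pog$ with the following properties.
\begin{enumerate}[(1)]
\item If $M$ accepts, then no generic framework on $\pog$ is ultrarigid.
\item If $M$ runs forever, then every generic framework on $\pog$ is ultrarigid but not rigid.
\item If $M$ rejects, then every generic framework on $\pog$ is rigid.
\end{enumerate}
In particular, generic rigidity and generic ultrarigidity are undecidable.
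\end{thm}

All generic frameworks on one of these graphs behave alike, and all of them are rigid on the fully variable torus. The motions that we construct are real analytic and uniformly small, while the motions that we exclude need only be continuous at each joint. So the theorem does not depend on how much regularity is asked of a motion. The undecidability can even be placed in the gain of one edge.

\begin{thm}\label{thm:oneedge}
Let $d\geq 3$. There are a $\Z^d$-gain graph, two of its vertices $u,v$, and an integer $B$ with the following property. For the graphs obtained by adding one edge from $u$ to $v$ with gain $(1,-B^N,0,\dots,0)$, where $N\geq 3$, neither generic rigidity nor generic ultrarigidity is a decidable property of $N$.
\end{thm}

The difficulty in these theorems is genericity. Mechanisms that compute are normally built from bars of carefully chosen lengths, and here no length can be chosen. We use two exact features that survive in a generic periodic framework. First, two bars whose gains differ can impose a linear equation whose coefficients are those of the difference of the gains. Second, if a joint is confined to a circle, then all its translates are confined to translates of that circle. The geometry of chords and inscribed parallelograms then lets us impose the equation $xy=0$, whatever the circles happen to be. Linear equations and equations $xy=0$ are enough to run a Turing machine.

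\subsection{Results in Context}

That a framework can lose its infinitesimal rigidity on passing to a sublattice was observed in \cite{BS}. The problem of identifying the generically ultrarigid graphs was raised by Theran in the plane, and in a similar form for all dimensions by Ross \cite[Question 8.2.7]{RossThesis}; see \cite{MTultra} for this history. The closest work to ours is that of Malestein and Theran \cite{MTultra}. They proved that \emph{infinitesimal} ultrarigidity is decidable in every dimension, and characterised it generically in the plane for graphs with the least possible number of edges. They left open whether it coincides generically with ultrarigidity when the lattice is flexible. For $d\geq3$, Theorem \ref{thm:main} shows that the first problem has no effective solution, and Corollary \ref{cor:inf} answers the second in the negative. Connelly, Shen and Smith \cite{CSS} showed, for ball packings, that the first sublattice on which a motion appears can be arbitrarily large. For generic frameworks we find that its index has no computable bound.

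Motions with no imposed periodicity were studied by Owen and Power \cite{OP}, who asked for necessary and sufficient conditions for the rigidity and bounded rigidity of periodic frameworks in the plane. Theorem \ref{thm:plane} shows that no such conditions are decidable. Kastis and Power \cite{KP} characterised first-order rigidity in this setting, and showed that it does not imply rigidity.

Computing with linkages in special position goes back to Kempe \cite{Kempe} and to Kapovich and Millson \cite{KM}. Our planar theorem uses their braced parallelogram, but the proof of Theorem \ref{thm:main} cannot use such devices. Tilings have also been used to prove undecidability for infinite crease patterns \cite{Eppstein}. The computability ingredients below are classical: Post's correspondence problem \cite{Post}, its infinite version \cite{Ruohonen}, and the encoding of pairs of words by $3\times3$ matrices \cite{Paterson} (see also \cite{BC}).

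\subsection{Outline of Paper}

Section \ref{sec:background} contains the definitions, including that of a complementarity system. In Section \ref{sec:machines} we show that such systems simulate Turing machines. Section \ref{sec:ellipses} builds generic frameworks in $\R^3$ which impose linear equations and ellipse constraints. Section \ref{sec:main} combines these constraints to realise any complementarity system, and deduces Theorems \ref{thm:main} and \ref{thm:oneedge} for $d=3$. Higher dimensions, two corollaries and the plane are treated in Section \ref{sec:extensions}. We end with some open problems.

\section{Background}\label{sec:background}

\subsection{Gain Graphs and Flexes}

A \emph{$\Z^d$-gain graph} $\pog$ is a finite directed multigraph $G=(V,E)$, with loops allowed, together with a map $m:E\to\Z^d$. An edge from $u$ to $v$ with gain $g$ is written $\{u,v;g\}$ and is identified with $\{v,u;-g\}$. A \emph{placement} $(p,L)$ consists of a map $p:V\to\R^d$ and an invertible $d\times d$ matrix $L$. It defines a periodic framework with a joint $(v,z)$ at
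\[P(v,z)=p(v)+Lz\qquad(v\in V,\ z\in\Z^d),\]
and a bar from $(u,z)$ to $(v,z+g)$ for each edge $\{u,v;g\}$ and each $z$. The framework is \emph{generic} if the entries of $p$ and $L$ are algebraically independent over $\Q$. We write $e_1,\dots,e_d$ for the standard basis.

A \emph{flex} is a family of maps $q_t:V\times\Z^d\to\R^d$, $t\in[0,1]$, such that $q_0=P$, each joint moves continuously, and each bar keeps its length. It is \emph{trivial} if every $q_t$ is the composition of $P$ with an isometry. For a subgroup $\Gamma\leq\Z^d$ of finite index, it is \emph{$\Gamma$-periodic} if there are matrices $L_t$ with $q_t(v,z+\gamma)=q_t(v,z)+L_t\gamma$ for all $v$, $z$ and $\gamma\in\Gamma$. It is \emph{periodic} if this holds for some such $\Gamma$.

A framework is \emph{rigid} if all its flexes are trivial, \emph{ultrarigid} if all its periodic flexes are trivial, and \emph{rigid on the fully variable torus} if all its $\Z^d$-periodic flexes are trivial. A gain graph has one of these properties \emph{generically} if all its generic frameworks have it.

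We write $q_t(v,z)=P(v,z)+\delta_v(z)$, suppressing $t$. The bar of $\{u,v;g\}$ at $z$ keeps its length if and only if
\begin{equation}\label{eq:bar}
2\langle p(v)+Lg-p(u),\Delta\rangle+|\Delta|^2=0,\quad\text{where }\Delta=\delta_v(z+g)-\delta_u(z).
\end{equation}

\subsection{Complementarity Systems}

A \emph{complementarity system} has finitely many unknown sequences $\xi_1,\dots,\xi_r:\Z\to\R$ and finitely many equations. Each equation is imposed for all $n\in\Z$, and has one of the forms
\[\sum_{i,k}c_{ik}\,\xi_i(n+k)=0\qquad\text{or}\qquad \xi_i(n)\,\xi_j(n)=0,\]
where the sum is finite and $c_{ik}\in\Q$. A solution is \emph{bounded}, or \emph{periodic}, if all its sequences are. It is \emph{non-zero} if one of them is not identically zero.

\section{Complementarity Systems Simulate Turing Machines}\label{sec:machines}

Our Turing machines are deterministic, have one tape, infinite to the right, and never move left from the first cell. They halt exactly on entering an accepting state $\acc$ or a rejecting state. Inputs are non-empty. Any machine can be put effectively into this form.

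\begin{prop}\label{prop:machine}
From a Turing machine $M$ and an input one can compute a complementarity system which has a non-zero periodic solution if and only if $M$ accepts, and has a non-zero bounded solution if and only if $M$ does not reject.
\end{prop}

\subsection{Matches}

We use the textbook reduction to Post's problem \cite[Section 5.2]{Sipser}, and include the proof because we need it for infinite runs too. A configuration is written as the tape contents, with any number of trailing blanks $\sqcup$, and with the state inserted before the scanned cell. Let $C_0$ be the initial state followed by the input, let $\#$ be a new symbol, and put $U=C_0\#$. Let $(h_i,h_i')$, $1\leq i\leq l$, be the following pairs of non-empty words, where $a,b,c$ denote tape symbols:
\begin{itemize}
\item $(a,a)$, $(\#,\#)$ and $(\#,\sqcup\#)$;
\item $(sa,bs')$, if in state $s$ reading $a$ the machine writes $b$, enters $s'$ and moves right;
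\item $(csa,s'cb)$, if it does the same but moves left;
\item $(a\acc,\acc)$, $(\acc a,\acc)$ and $(\acc\#\#,\#)$.
\end{itemize}
For a finite or infinite sequence $w$ of indices, let $h(w)$ and $h'(w)$ be the corresponding concatenations. We call $w$ a \emph{match} if $h(w)=Uh'(w)$.

\begin{lem}\label{lem:match}
There is a finite match if and only if $M$ accepts. There is a finite or infinite match if and only if $M$ does not reject.
\end{lem}

\begin{proof}
Let $C$ be a non-halting configuration in which the state is not the last symbol. Then $C\#$ is a concatenation of words $h_i$ whose partners spell $C'\#$, where $C'$ is the next configuration with a blank appended. Repeating this gives an infinite match if $M$ runs forever. If $M$ accepts, we continue by deleting one neighbour of $\acc$ in each round, using $(\#,\#)$, and we finish with $(\acc\#\#,\#)$. This gives a finite match.

Now suppose that $M$ does not accept and that $w$ is a match. We claim that for each $k\geq0$ some prefix $w'$ of $w$ satisfies
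\[h(w')=C_0\#\cdots C_{k-1}\#,\qquad Uh'(w')=C_0\#\cdots C_k\#,\]
where $C_j$ represents the configuration after $j$ steps. For $k=0$ take the empty prefix. Given $w'$, the word $h(w)$ must continue with $C_k\#$. Since $C_k$ does not contain $\acc$, the next words $h_i$ spell exactly $C_k\#$, and the state is covered by a transition pair. So $C_k$ is not halting, and the partners spell $C_{k+1}\#$. This proves the claim. Hence $w$ is infinite and $M$ runs forever.
\end{proof}

\subsection{Trajectories}

Choose $B\geq4$ and identify the symbols with distinct digits in $\{1,\dots,B-2\}$. For a finite or infinite word $W$ put $[W]=\sum_jW_jB^{-j}$. Distinct words have distinct values. Put $v_0=(1,B^{-|U|},-[U])$. We define rational subspaces $R_0,\dots,R_l$ of $\R^3\times\R^3$. The first is
\[R_0=\{((\alpha,\beta,0),\lambda v_0):\alpha,\beta,\lambda\in\R\},\]
and for $i\geq1$ the subspace $R_i$ is the graph of the linear map
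\[(\alpha,\beta,\varepsilon)\mapsto 2\big(B^{-|h_i|}\alpha,\ B^{-|h_i'|}\beta,\ \varepsilon+[h_i]\alpha-[h_i']\beta\big).\]
Applying these maps along a sequence $w$ of length $k$ sends $v_0$ to
\begin{equation}\label{eq:run}
2^k\big(B^{-|h(w)|},\ B^{-|Uh'(w)|},\ [h(w)]-[Uh'(w)]\big).
\end{equation}
A \emph{trajectory} is a sequence $v=(\alpha,\beta,\varepsilon):\Z\to\R^3$ with $(v(n),v(n+1))\in R_0\cup\dots\cup R_l$ for all $n$.

\begin{lem}\label{lem:traj}
There is a non-zero periodic trajectory if and only if there is a finite match. There is a non-zero bounded trajectory if and only if there is a finite or infinite match.
\end{lem}

\begin{proof}
A finite match takes $v_0$ to a vector with $\varepsilon=0$, from which $R_0$ allows a return to $v_0$. This gives a periodic trajectory. Given an infinite match, put $v(n)=0$ for $n<0$ and $v(0)=v_0$, and follow the match from then on. The two words in \eqref{eq:run} agree in their first $k$ symbols, so the trajectory is bounded.

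Conversely let $v$ be a non-zero bounded trajectory. For each $n$ choose a subspace containing $(v(n),v(n+1))$, and call $n$ a \emph{reset} if it is $R_0$. Suppose that $\alpha$ and $\beta$ vanish identically. Then $\varepsilon(n)\neq0$ for some $n$, and from then on there is no reset and $\varepsilon$ doubles at each step, a contradiction. So $(\alpha,\beta)$ is non-zero at some time.

At a step which is not a reset, the norm of $(\alpha,\beta)$ is multiplied by at most $1/2$. By boundedness there must therefore be a reset before that time. The last such reset leads to $\lambda v_0$ with $\lambda\neq0$. After it, and until the next reset, $v$ is $\lambda$ times \eqref{eq:run}. If there is a next reset then $\varepsilon=0$ there, and we have a finite match. If there is none then, since $\varepsilon$ is bounded, $[h(w)]-[Uh'(w)]$ tends to $0$ along the prefixes of an infinite sequence, and this sequence is a match. In the latter case $\alpha$ is non-zero and tends to $0$, so $v$ is not periodic.
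\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:machine}]
Take as unknowns the coordinates of sequences $v:\Z\to\R^3$ and $u_0,\dots,u_l:\Z\to\R^6$. Impose the linear conditions
\[u_i(n)\in R_i,\qquad (v(n),v(n+1))=u_0(n)+\dots+u_l(n).\]
For $i\neq j$, require each coordinate of $u_i(n)$ to have product zero with each coordinate of $u_j(n)$. Then for each $n$ at most one $u_i(n)$ is non-zero. So in any solution $v$ is a trajectory, and it is zero only if the whole solution is. Conversely a trajectory gives a solution, by using at each step the least $i$ with $(v(n),v(n+1))\in R_i$. This preserves boundedness and periodicity. Now apply Lemmas \ref{lem:match} and \ref{lem:traj}.
\end{proof}

\section{Linear Equations and Ellipses in Generic Frameworks}\label{sec:ellipses}

In this section and the next, $d=3$. Let $\Lambda\leq\Z^3$ be the subgroup generated by $2e_1$ and $6e_2$. A \emph{field} is a $\Lambda$-invariant function $\Z^3\to\R$. An ellipse in the $(X,Y)$-plane is \emph{admissible} if it passes through the origin, its tangent there is not the $Y$-axis, and its centre is not on the $Y$-axis.

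An \emph{elliptic system} has finitely many unknown fields and finitely many constraints. Each constraint is imposed for all $z\in\Z^3$, and has one of the forms
\[a(z)=0\qquad\text{or}\qquad(a(z),b(z))\in E_j,\]
where $a$ and $b$ are finite rational linear combinations of translates of the unknown fields. Each constraint of the second form has its own ellipse $E_j$. \emph{The ellipses are not part of the system.} They will be dictated by the placement, and we shall know only that they are admissible. Once they are given, a \emph{motion} of the system is a family of solutions indexed by $t\in[0,1]$, zero at $t=0$, in which each value of each field is continuous in $t$.

\begin{prop}\label{prop:realise}
From an elliptic system one can compute a $\Z^3$-gain graph with the following property. For each generic placement there are admissible ellipses $E_j$, a number $\eta>0$, and a map from flexes of the framework to motions of the system, such that:
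\begin{enumerate}[(1)]
\item the motion of a flex is bounded, and is $\Gamma$-invariant if the flex is $\Gamma$-periodic;
\item a flex is trivial if and only if its motion is identically zero;
\item every motion with all values in $(-\eta,\eta)$ comes from a flex, which may be taken $\Gamma$-periodic if the motion is $\Gamma$-invariant.
\end{enumerate}
\end{prop}

\subsection{Four Kinds of Vertex}

Our graphs are built from the following vertices.
\begin{itemize}
\item There is one \emph{ground vertex} $o$. It has loops with gains $e_i$, $2e_i$ and $e_i+e_j$ ($i<j$).
\item A \emph{sphere vertex} $v$ has the edge $\{v,o;0\}$.
\item A \emph{circle vertex} $v$ has the edges $\{v,o;0\}$ and $\{v,o;e_3\}$.
\item Let $u\neq v$ be vertices of the first three kinds, $g\in\Z^3$ and $\gamma\in\{e_1,e_2,e_1+e_2,e_1-e_2\}$. A \emph{link} $(u,v,g,\gamma)$ is a vertex $w$ with the edges
\[\{w,u;0\},\quad\{w,u;6\gamma\},\quad\{w,v;g\},\quad\{w,v;g+6\gamma\}.\]
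\end{itemize}
In addition every vertex other than $o$ has loops with gains $\lambda$ and $2\lambda$, for $\lambda=2e_1$ and $\lambda=6e_2$.

\begin{lem}\label{lem:normal}
Any flex of a framework on such a graph can be composed with a continuous family of isometries so that $\delta_o=0$ throughout. Each $\delta_v$ is then bounded and $\Lambda$-invariant, and is $\Gamma$-invariant if the flex is $\Gamma$-periodic. The flex is trivial if and only if every $\delta_v$ vanishes throughout.
\end{lem}

\begin{proof}
Loops at $v$ with gains $\lambda$ and $2\lambda$ force equality in the triangle inequality. Hence $k\mapsto q_t(v,z+k\lambda)$ is an arithmetic progression for each $z$.

In particular $q_t(o,z)$ is affine in each coordinate of $z$ separately. The same is then true of $q_t(o,z+e_i)-q_t(o,z)$. This vector has constant length, so it is constant. Thus $q_t(o,z)=a_t+A_tz$, with $a_t$ and $A_t$ continuous. The loops $e_i$ and $e_i+e_j$ give $A_t^TA_t=L^TL$. So $x\mapsto p(o)+LA_t^{-1}(x-a_t)$ is an isometry, and composing with it makes $\delta_o=0$.

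Every joint is now within two bars of a fixed joint, so $|\delta_v(z)|$ is at most four times the greatest bar length. A bounded arithmetic progression is constant, so $\delta_v$ is $\Lambda$-invariant. If the flex is $\Gamma$-periodic then $\delta_o=0$ forces $L_t=L$, so $\delta_v$ is $\Gamma$-invariant. Finally, an isometry fixing all the ground joints is the identity.
\end{proof}

We call displacements \emph{normalised} if $\delta_o=0$ and every $\delta_v$ is $\Lambda$-invariant. Normalised displacements satisfy \eqref{eq:bar} for all loops. Put
\[X_v(z)=\langle Le_1,\delta_v(z)\rangle,\qquad Y_v(z)=\langle Le_2,\delta_v(z)\rangle,\qquad r_v=p(v)-p(o).\]
We use genericity only through the following conditions. Each says that a non-zero rational function of $(p,L)$ over $\Q$ does not vanish.
\begin{enumerate}[(N1)]
\item For a sphere vertex $v$, the vectors $Le_1,Le_2,r_v$ are independent.
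\item For a circle vertex $v$, the vectors $Le_1,Le_3,r_v$ are independent, and $\langle Le_1,r_v^\perp\rangle\neq0$, where $r_v^\perp$ is the component of $r_v$ orthogonal to $Le_3$.
\item For a link $w=(u,v,g,\gamma)$, the vectors $L\gamma$, $p(u)-p(w)$ and $p(v)+Lg-p(w)$ are independent.
\end{enumerate}

\begin{lem}\label{lem:vertices}
Assume (N1)--(N3). For normalised displacements, the edges listed in the definition of each kind of vertex have the following effect at each $z$.
\begin{enumerate}[(1)]
\item At a sphere vertex $v$, at most two values of $\delta_v(z)$ are allowed for given $(X_v(z),Y_v(z))$. For small $(X_v(z),Y_v(z))$ there is an allowed value which depends analytically on them and vanishes with them.
\item At a circle vertex $v$, the linear map $\delta_v(z)\mapsto(X_v(z),Y_v(z))$ takes the allowed values bijectively onto an admissible ellipse which is independent of $z$. Its inverse is the restriction of a linear map.
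\item A link $w=(u,v,g,\gamma)$ forces
\begin{equation}\label{eq:link}
\gamma_1X_u(z)+\gamma_2Y_u(z)=\gamma_1X_v(z+g)+\gamma_2Y_v(z+g).
\end{equation}
If $\delta_u(z)$ and $\delta_v(z+g)$ are small and satisfy \eqref{eq:link}, then exactly one small value of $\delta_w(z)$ is allowed. It depends analytically on them and vanishes with them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The edge says that $|r_v+\delta_v(z)|=|r_v|$. Fixing $X_v(z)$ and $Y_v(z)$ confines $\delta_v(z)$ to a line, which meets this sphere at most twice. By (N1) the line $X=Y=0$ meets it transversally at $0$.

(2) Subtracting the two instances of \eqref{eq:bar} gives $\langle Le_3,\delta_v(z)\rangle=0$. So the allowed values form the circle in this plane which passes through $0$ and has centre $-r_v^\perp$. As $L$ is invertible, $(X,Y)$ are linear coordinates on the plane, and in them the circle is an ellipse. The first part of (N2) says that $X$ does not vanish on the tangent line at $0$. The second says that $X$ does not vanish at the centre.

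(3) Since $6\gamma\in\Lambda$, the two edges from $w$ to $u$ have the same $\Delta$ in \eqref{eq:bar}. Their equations are therefore equivalent to the first of them together with
\begin{equation}\label{eq:half}
\langle L\gamma,\delta_u(z)-\delta_w(z)\rangle=0.
\end{equation}
The same applies to the two edges from $w$ to $v$. So the four equations are equivalent to \eqref{eq:link}, \eqref{eq:half} and the equations of $\{w,u;0\}$ and $\{w,v;g\}$. By (N3), the last three have invertible Jacobian with respect to $\delta_w(z)$ at the origin. The implicit function theorem completes the proof.
\end{proof}

\subsection{Assembling the Graph}

\begin{proof}[Proof of Proposition \ref{prop:realise}]
We first simplify the system by adding unknowns, each of which is forced to be a fixed linear combination of translates of the old ones. In this way we may assume that each ellipse constraint is on a pair of unknowns, and that each linear equation has the form
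\begin{equation}\label{eq:average}
a(z+g)+b(z+g')=2c(z),
\end{equation}
where each of $a,b,c$ is an unknown or zero. Indeed, after clearing denominators, a linear equation equates two sums of translates of unknowns. A sum $s$ of two terms is obtained from \eqref{eq:average} and $s+0=2c$, and an equality $a=b$ is expressed by $a+a=2b$.

For each unknown $a$ take a sphere vertex $v_a$ and a link $(v_a,o,0,e_1-e_2)$. For the zero field use the vertex $o$. For each equation \eqref{eq:average} take a new sphere vertex $u$ and links
\[(u,v_a,g,e_1),\qquad(u,v_b,g',e_2),\qquad(u,v_c,0,e_1+e_2).\]
For each constraint $(a,b)\in E_j$ take a new circle vertex $u$ and links $(u,v_a,0,e_1)$ and $(u,v_b,0,e_2)$. Let $E_j$ be the ellipse of $u$ given by Lemma \ref{lem:vertices}(2).

Given a flex, normalise it and put $a=X_{v_a}$. By \eqref{eq:link} we also have $a=Y_{v_a}$. The three links of an equation give
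\[X_u(z)=a(z+g),\qquad Y_u(z)=b(z+g'),\qquad X_u(z)+Y_u(z)=2c(z),\]
so \eqref{eq:average} holds. Similarly the ellipse constraints hold. We thus obtain a motion, and (1) follows from Lemma \ref{lem:normal}.

A trivial flex has zero motion. Conversely, suppose the motion is zero. Then $X$ and $Y$ vanish at all sphere and circle vertices. By Lemma \ref{lem:vertices} each of their displacements lies in a finite set, so by continuity it remains zero. At each link, zero is then an isolated allowed value, so these displacements remain zero as well. This proves (2).

Finally take a motion with uniformly small values. The formulas above prescribe small values of $X$ and $Y$ at all sphere and circle vertices, and these satisfy \eqref{eq:link} for every link. Lemma \ref{lem:vertices} gives displacements, first at these vertices and then at the links. Each $\delta_v(z)$ is an analytic function, independent of $z$ and vanishing at $0$, of finitely many values $a(z+g)$. So the displacements are normalised, are continuous in $t$, and have every translation invariance of the motion. This proves (3).
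\end{proof}

\begin{rem}\label{rem:edge}
An equation $a=kb$, where $a,b$ are unknowns and $k\in\Z$, can be realised in a second way. Take a sphere vertex $u$, links $(u,v_a,0,e_1)$ and $(u,v_b,0,e_2)$, and one further edge $\{u,o;e_1-ke_2\}$. Given the equation of $\{u,o;0\}$, that of the new edge is equivalent to $X_u=kY_u$. So the proof above is unaffected, and $k$ now appears in the gain of only one edge.
\end{rem}

\section{Non-trivial Flexes $\iff$ Non-zero Bounded Solutions}\label{sec:main}

\begin{thm}[Realisation Theorem]\label{thm:realisation}
From a complementarity system $\Sigma$ one can compute a $\Z^3$-gain graph such that every generic framework on it
\begin{enumerate}[(1)]
\item has a non-trivial flex if and only if $\Sigma$ has a non-zero bounded solution,
\item has a non-trivial periodic flex if and only if $\Sigma$ has a non-zero periodic solution, and
\item is rigid on the fully variable torus.
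\end{enumerate}
\end{thm}

Before proving this we deduce the results of the introduction for $d=3$. The passage to larger $d$ is in Section \ref{sec:higher}.

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=3$]
Apply Theorem \ref{thm:realisation} to the system of Proposition \ref{prop:machine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oneedge} for $d=3$]
Let $M$ be a machine which, on input $1^{N-2}$, simulates the $N$th Turing machine on a blank tape. Neither acceptance nor rejection is a decidable property of $N$. For this input $|U|=N$, and summing a geometric series gives $[U]=c_1+c_2B^{-N}$, where $c_1,c_2\in\Q$ do not depend on $N$. In coordinates $((\alpha,\beta,\varepsilon),(\alpha',\beta',\varepsilon'))$ the subspace $R_0$ is therefore given by
\[\varepsilon=0,\qquad\varepsilon'=-c_1\alpha'-c_2\beta',\qquad\alpha'=B^N\beta'.\]
So only one equation of $\Sigma$ depends on $N$. In the proof of Theorem \ref{thm:realisation} it becomes one equation $a=B^Nb$ between unknown fields, and we realise this as in Remark \ref{rem:edge}.
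\end{proof}

By Proposition \ref{prop:realise}, what we have to do is express $\xi_i(n)\xi_j(n)=0$ by an elliptic system, in a way that works for all admissible ellipses.

\subsection{Types and Signals}

Let $\sigma_1,\sigma_2,\tau$ be the operators which send a field $a(z)$ to $a(z+e_1)$, $a(z+3e_2)$ and $a(z+2e_2)$. They commute, and have orders $2$, $2$ and $3$. We write the element $ie_1+3je_2+2ke_2+ne_3$ of $\Z^3/\Lambda$ as $(i,j,k,n)$, with $i,j$ taken modulo $2$ and $k$ modulo $3$. The twelve elements with given $n$ form \emph{level} $n$.

A field $x$ has \emph{type 1} if $\sigma_1x=-x$ and $\sigma_2x=x$. It has \emph{type 2} if $\sigma_1x=x$ and $\sigma_2x=-x$. It is \emph{zero-sum} if $(1+\tau+\tau^2)x=0$. A \emph{signal} is a zero-sum field of type 1. With $\omega=\exp(2\pi\sqrt{-1}/3)$, a signal has a unique expression
\[x(i,j,k,n)=(-1)^i\re(\zeta_n\omega^k),\qquad\zeta_n\in\mathbb C.\]
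We call $\zeta_n$ its \emph{amplitude} on level $n$. Applying $\tau$ multiplies amplitudes by $\omega$.

Near the origin an admissible ellipse is the graph $Y=f(X)$ of an analytic function with $f(0)=0$ and $f''(0)\neq0$. We also need two facts about the whole ellipse, since a flex may be large far from any given joint.

\begin{lem}\label{lem:chords}
Let $E$ be an ellipse and let $\mu$ be a point other than its centre.
\begin{enumerate}[(1)]
\item Up to sign there is at most one vector $\mathbf a$ with $\mu\pm\mathbf a\in E$.
\item If the four points $\mu\pm\mathbf a\pm\mathbf b$ lie on $E$, then $\mathbf a=0$ or $\mathbf b=0$.
\end{enumerate}
\end{lem}

\begin{proof}
After an affine map, $E$ is the unit circle and $\mu\neq0$. In (1), $\mathbf a$ is orthogonal to $\mu$ and $|\mathbf a|^2=1-|\mu|^2$. In (2), comparing the four squared norms shows that $\mu,\mathbf a,\mathbf b$ are pairwise orthogonal. They lie in a plane, so one of them is zero.
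\end{proof}

\subsection{Two Different Types}

Let $x$ have type 1 and $y$ have type 2. The system $\A(x,y)$ has one new unknown $b$, one new ellipse $E$ with local graph $f$, and the constraints
\[(x+y,b)\in E,\qquad(1-\sigma_1)(1-\sigma_2)b=0.\]

\begin{lem}\label{lem:A}
Let $E$ be admissible.
\begin{enumerate}[(1)]
\item Every solution of $\A(x,y)$ has $x(z)y(z)=0$ for all $z$.
\item If $x$ and $y$ are uniformly small and $x(z)y(z)=0$ for all $z$, then $b=f(x+y)$ is a solution.
\item If $x$ and $y$ vanish throughout a motion, then so does $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the values of $(x+y,b)$ at the four points $z$, $z+e_1$, $z+3e_2$ and $z+e_1+3e_2$. Both coordinates are annihilated by $(1-\sigma_1)(1-\sigma_2)$. So the values have the form $\mu\pm\mathbf a\pm\mathbf b$, where $\mu,\mathbf a,\mathbf b$ have first coordinates $0,x(z),y(z)$. Since $E$ is admissible, $\mu$ is not its centre, and Lemma \ref{lem:chords}(2) applies.

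(2) On each such set of four points either $x$ or $y$ vanishes. So on this set $b$ is invariant under $\sigma_1$ or under $\sigma_2$.

(3) The $Y$-axis meets $E$ in two points, and each value of $b$ is continuous in $t$.
\end{proof}

\subsection{Two Signals}

To compare two fields of the same type, we make the first one switch on a field of the other type. Let $x$ and $x'$ be signals. The system $\B(x,x')$ has new unknowns $y,b,c$ and new ellipses $E_1,E_2$, with local graphs $f_1,f_2$. It requires that $y$ be zero-sum of type 2, that $\sigma_1c=c$, and that
\begin{equation}\label{eq:B}
(x,b)\in E_1,\qquad(y,c)\in E_2,\qquad(1-\tau)\big((1+\sigma_1)b-(1+\sigma_2)c\big)=0.
\end{equation}
Note that $(1-\sigma_2)c$ has type 2. The system also includes the six systems
\begin{equation}\label{eq:six}
\A(\tau^kx',\,y),\qquad\A(\tau^kx',\,(1-\sigma_2)c)\qquad(k=0,1,2).
\end{equation}

\begin{lem}\label{lem:B}
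Let all the ellipses of $\B(x,x')$ be admissible.
\begin{enumerate}[(1)]
\item In any solution, if $x'$ is not identically zero on level $n$, then the amplitude $\zeta$ of $x$ on level $n$ satisfies $\zeta^6\in\R$.
\item Fix a complex number $\theta\neq0$. Suppose that $x$ has amplitudes $s_n\theta$ with $s_n\in\R$, that the $s_n$ and $x'$ are uniformly small, and that on each level $x$ or $x'$ vanishes. Then there is a solution. Its values on level $n$ are analytic functions of $s_n$ and of the values of $x'$ on that level. These functions vanish at $0$ and do not depend on $n$.
\item If $x$ and $x'$ vanish throughout a motion, then so do all the new unknowns.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At each point of level $n$ one of $x',\tau x',\tau^2x'$ is non-zero. By Lemma \ref{lem:A}(1), $y=0$ and $\sigma_2c=c$ on this level. Since $(0,c)\in E_2$, the field $(1+\sigma_2)c=2c$ takes at most two values there. So it takes the same value at $z=(0,0,k,n)$ and $z'=(0,0,k',n)$ for some $k\neq k'$. By \eqref{eq:B} the same is true of $(1+\sigma_1)b$.

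The values of $(x,b)$ at $z$ and $z+e_1$ are the ends of a chord of $E_1$, possibly degenerate. Its midpoint is $(0,\frac12((1+\sigma_1)b)(z))$, which is not the centre. The corresponding chord for $z'$ has the same midpoint. By Lemma \ref{lem:chords}(1) we get $|x(z)|=|x(z')|$, that is, $\re(\zeta(\omega^k\pm\omega^{k'}))=0$ for one choice of sign. The numbers $\omega^k\pm\omega^{k'}$ are non-zero and their arguments are multiples of $\pi/6$. Hence $\zeta^6$ is real.

(2) For $\nu=1,2$ put $F_\nu(s)=f_\nu(s)+f_\nu(-s)$. Then $F_\nu(s)=\kappa_\nu s^2+O(s^4)$ with $\kappa_\nu\neq0$. We look for a solution of the form
\[b=f_1(x),\qquad y(i,j,k,n)=(-1)^js_n\re(\phi(s_n)\omega^k),\qquad c=f_2(y),\]
where $\phi$ is a complex-valued analytic function of a small real variable. A real triple $(a_0,a_1,a_2)$ is constant if and only if $\sum_ka_k\omega^k=0$. So the last equation of \eqref{eq:B} holds provided that $\Psi(s,\phi(s))=0$, where
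\[\Psi(s,\phi)=s^{-2}\sum_{k=0}^2\omega^k\Big(F_2\big(s\re(\phi\omega^k)\big)-F_1\big(s\re(\theta\omega^k)\big)\Big).\]
This function extends real analytically to $s=0$, with
\[\Psi(0,\phi)=\tfrac34(\kappa_2\phi^2-\kappa_1\theta^2).\]
Whatever the signs of $\kappa_1$ and $\kappa_2$, this polynomial has a simple complex root. The implicit function theorem now gives $\phi(s)$. On each level either $x'=0$, or $s_n=0$ and hence $y=c=0$. So Lemma \ref{lem:A}(2) solves the systems \eqref{eq:six}.

(3) As in Lemma \ref{lem:A}(3), $b$ vanishes throughout. Fix $n$, and consider the set of times at which $y$ and $c$ vanish on level $n$. It is closed and contains $0$, so it suffices to show that it is open. Near such a time the finitely many values of $y$ and $c$ on level $n$ are small, so $c=f_2(y)$ there. By \eqref{eq:B}, $(1+\sigma_2)c=F_2(y)$ is $\tau$-invariant on this level. Since $F_2$ is even, and strictly monotone on an interval $[0,\rho)$, it follows that $|y|$ is $\tau$-invariant on this level. Three real numbers with equal absolute values and sum zero are all zero. So $y=c=0$ on level $n$, as required. Lemma \ref{lem:A}(3) deals with the remaining unknowns.
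\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realisation}]
We define an elliptic system. For each unknown $\xi_i$ of $\Sigma$ take an unknown field $x_i$, required to be a signal. Impose the linear equations of $\Sigma$ on these fields, reading $\xi_i(n+k)$ as $x_i(z+ke_3)$. For each equation $\xi_i(n)\xi_j(n)=0$ include the two systems
\[\B(x_i,x_j)\qquad\text{and}\qquad\B((3+\tau)x_i,x_j).\]
Take the gain graph of Proposition \ref{prop:realise} and any generic placement.

Let $(\xi_i)$ be a non-zero bounded solution of $\Sigma$. For a small $\rho>0$ and $t\in[0,1]$, let $x_i$ be the signal with amplitudes $\rho t\,\xi_i(n)$. Lemma \ref{lem:B}(2), with $\theta=1$ and with $\theta=3+\omega$, extends these signals to a non-zero motion with uniformly small values. If the solution has period $N$, this motion is invariant under $\Lambda+\Z Ne_3$. Proposition \ref{prop:realise} gives a non-trivial flex, which is periodic if the solution is.

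Conversely take a non-trivial flex. Its motion is not identically zero. By Lemma \ref{lem:B}(3) some signal is non-zero at some time $t$ and some point $z_0$. We fix this time and put $\xi_i(n)=x_i(z_0+ne_3)$. These sequences are bounded, are not all zero, and satisfy the linear equations of $\Sigma$. They are periodic if the flex is, since a subgroup of finite index contains a non-zero multiple of $e_3$.

Consider an equation $\xi_i(n)\xi_j(n)=0$ of $\Sigma$, and a level on which $x_j$ is not identically zero. Let $\zeta$ be the amplitude of $x_i$ on that level. By Lemma \ref{lem:B}(1), both $\zeta^6$ and $(3+\omega)^6\zeta^6$ are real. But $(3+\omega)^6=37+360\omega$ is not real. So $\zeta=0$, and the equation holds. This proves (1) and (2).

A $\Z^3$-invariant field of type 1 is zero. So all the signals of a $\Z^3$-periodic flex vanish, and the flex is trivial by Lemma \ref{lem:B}(3) and Proposition \ref{prop:realise}(2). This proves (3).
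\end{proof}

\section{Extensions}\label{sec:extensions}

\subsection{Higher Dimensions}\label{sec:higher}

We show that Theorem \ref{thm:realisation} holds for all $d>3$, which completes the proofs of Theorems \ref{thm:main} and \ref{thm:oneedge}. Take the $\Z^3$-gain graph constructed above and regard its gains as elements of $\Z^d$. Give $o$ the loops $e_i$, $2e_i$ and $e_i+e_j$ ($i<j$) for all indices up to $d$. Every other vertex $v$ was defined with an edge $\{v,v';0\}$, where $v'=o$ for a sphere or circle vertex, and $v'$ is the first vertex named in a link. For each $i\geq4$, give $v$ loops with gains $e_i$ and $2e_i$, and the edge $\{v,v';e_i\}$. None of these additions depends on the extra edge of Remark \ref{rem:edge}.

By the proof of Lemma \ref{lem:normal}, any flex can be normalised so that $\delta_o=0$ and every $\delta_v$ is invariant under $\Lambda$ and $e_4,\dots,e_d$. As in \eqref{eq:half}, the new edges then say exactly that $\langle Le_i,\delta_v(z)-\delta_{v'}(z)\rangle=0$ for $i\geq4$. Equivalently, all displacements lie in the three-dimensional space $H$ orthogonal to $Le_4,\dots,Le_d$. For $\Delta\in H$, equation \eqref{eq:bar} depends only on the orthogonal projection of the placement to $H$.

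The normalised flexes therefore correspond bijectively to those of the projected framework in $H$, on the original $\Z^3$-gain graph. The correspondence preserves triviality and periodicity. Written with Gram determinants, (N1)--(N3) for the projected placement say that certain rational functions of $(p,L)$ over $\Q$ are non-zero. These functions are not identically zero: take a generic placement in $\R^3$ and put $Le_i=e_i$ for $i\geq4$. So (N1)--(N3) hold for the projection of every generic placement, and this is all that was used.

\subsection{Sublattices and Infinitesimal Flexes}

\begin{cor}
Let $d\geq3$. Generic ultrarigidity is $\Pi^0_1$-complete. There is no computable function of a gain graph which, whenever the graph is not generically ultrarigid, bounds the least index of a subgroup $\Gamma$ such that some generic framework has a non-trivial $\Gamma$-periodic flex.
\end{cor}

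\begin{proof}
Fix $\Gamma$. By the curve selection lemma, a framework has a non-trivial $\Gamma$-periodic flex if and only if it is a limit of $\Gamma$-periodic frameworks which have the same bar lengths and are not congruent to it. So the placements with such a flex form a semialgebraic set, defined effectively over $\Q$. It contains a generic point if and only if it has non-empty interior, and by Tarski's theorem this can be decided (see \cite{BCR} for these facts). Running through all $\Gamma$ shows that the graphs which are not generically ultrarigid are recursively enumerable, and a computable bound on the index would make them decidable. Both claims now follow from Theorem \ref{thm:main}.
\end{proof}

A framework is \emph{infinitesimally ultrarigid} if, for every $\Gamma$ of finite index, its $\Gamma$-periodic infinitesimal flexes all come from infinitesimal isometries \cite{MTultra}.

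\begin{cor}\label{cor:inf}
For each $d\geq3$ there is a gain graph whose generic frameworks are all rigid, and hence ultrarigid, but not infinitesimally ultrarigid.
\end{cor}

\begin{proof}
Use the system $\xi_1(n)\xi_1(n)=0$. Its only solution is zero, so the generic frameworks are rigid. Now replace every ellipse by its tangent line at the origin. In one of the two systems $\B$, let $y$ be a non-zero zero-sum field of type 2 which does not depend on $n$. Put $c=f_2'(0)y$, and solve the tangent line constraints of \eqref{eq:six} for their new unknowns. Let all other fields be zero. Every field has type 2, so the linear equations hold. By (N1)--(N3), the linearised bar equations can then be solved at the sphere vertices, circle vertices and links, as in Proposition \ref{prop:realise}(3). The result is a non-zero periodic infinitesimal flex which vanishes on the ground joints.
\end{proof}

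\subsection{Frameworks in the Plane}

In the plane we allow ourselves to choose the placement. As in \cite{OP}, joints may coincide but bars have positive length. A \emph{Wang tile} is a unit square with coloured sides. A \emph{tiling} by a finite set $T$ of tiles assigns a tile to each $z\in\Z^2$ so that adjacent sides have the same colour. It is undecidable whether $T$ admits a tiling \cite{Berger}, and undecidable whether it admits a periodic tiling, that is, one invariant under a subgroup of finite index \cite{GK}.

\begin{thm}\label{thm:plane}
From a finite set $T$ of Wang tiles one can compute a periodic framework in $\R^2$ with rational coordinates which is rigid if and only if $T$ admits no tiling, and ultrarigid if and only if $T$ admits no periodic tiling. Hence both properties are undecidable in the plane.
\end{thm}

\begin{proof}
Let $e=(1,0)$. Consider unknown maps $h$, $u_s$ and $u_s'$ ($s\in T$) from $\Z^2$ to the unit circle, subject to
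\begin{gather*}
h(z+e_1)=h(z+e_2)=h(z),\qquad u_s+u_s'=e+h,\qquad\sum_{s\in T}(u_s-e)=h-e,\\
\sum_{\operatorname{east}(s)=c}(u_s(z)-e)=\sum_{\operatorname{west}(s)=c}(u_s(z+e_1)-e)\quad\text{for each colour }c,
\end{gather*}
and to the analogous equations for north, south and $e_2$. Two unit vectors with a given non-zero sum are determined up to order. So if $h\neq-e$ then $\{u_s(z),u_s'(z)\}=\{e,h\}$. If $h=e$, all the unknowns equal $e$. If $h\neq\pm e$, the equations say exactly that at each $z$ there is a unique $s$ with $u_s(z)=h$, and that these tiles form a tiling. Thus a non-constant continuous path of solutions starting from the solution $e$ yields a tiling. Conversely a tiling yields such a path, by turning $h$ through a small angle. Both constructions preserve periodicity.

It remains to realise the equations by a framework. Let $L$ be the identity. Place a ground vertex $o$ at the origin, with loops $e_1,e_2,2e_1,2e_2,e_1+e_2$. As in Lemma \ref{lem:normal} we may assume that its joints are fixed. A \emph{pin} is a vertex joined to $o$ with gains $0,e_1,e_2$, so its joints are fixed too. For each unknown $w$ take a pin at $(0,\frac13)$ and a vertex at $(1,\frac13)$, joined with gain $0$. The vector of this bar in cell $z$ represents $w(z)$. Represent the constant $e$ in the same way, with both ends pinned.

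Each equation can be written as $\sum_{i=1}^k\epsilon_iw_i(z+g_i)=0$, where each $w_i$ is an unknown or $e$, $\epsilon_i=\pm1$ and $\sum_i\epsilon_i=0$. For it, take a path $c_0,\dots,c_k$ of edges with gain $0$, where $p(c_i)-p(c_{i-1})=\epsilon_ie$ and $c_0,c_k$ are pins at $(0,\frac12)$. We must keep the $i$th bar of the path in cell $z$, suitably oriented, equal as a vector to the bar of $w_i$ in cell $z+g_i$.

Call these two bars $ab$ and $a'b'$, so that initially $b-a=b'-a'=e$ and $a\neq a'$. We connect them, in every cell, by two braced parallelograms \cite{KM}. Add a bar $a''b''$ with $b''-a''=e$, where $a''$ is a rational point off the line $aa'$. At the midpoints of the three bars add joints $\mu,\mu',\mu''$, each joined to both ends of its bar, so that they remain midpoints. Join $a'',\mu'',b''$ to $a,\mu,b$ respectively, and also to $a',\mu',b'$.

In any flex the vectors $a''-a$ and $b''-b$ have the same length as their average $\mu''-\mu$, so they are equal. The same holds with $a',b'$ in place of $a,b$, and hence $b-a=b'-a'$. Conversely, $a''$ is a transversal intersection of circles about $a$ and $a'$. So the added joints follow any small movement with $b-a=b'-a'$ continuously, and they stay at rest if the two bars do.

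Every flex therefore gives a path of solutions, which is constant only if the flex is trivial. Every uniformly small path of solutions comes from a flex. Both passages preserve periodicity, and the theorem follows.
\end{proof}

The flexes constructed here are bounded, so the theorem applies equally to bounded rigidity.

\section{Further Work}

\subsection{Generic Frameworks in the Plane}

Theorem \ref{thm:plane} uses special positions, and we do not know whether generic rigidity or generic ultrarigidity is decidable for $d=2$. The proof of Theorem \ref{thm:main} needs two lattice directions to produce exact linear equations and a third to carry the computation. It does not appear to adapt to the plane.

\subsection{Restricted Classes of Crystals}

The loops with gains $\lambda$ and $2\lambda$ give overlapping collinear bars, and our graphs have far more edges than a chemical structure would. Does undecidability persist for generic frameworks without loops, or for frameworks of corner-sharing tetrahedra such as zeolites? In the other direction, it would be useful to find natural classes of gain graphs on which generic ultrarigidity agrees with its infinitesimal version.

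\subsection{The Complexity of Rigidity}

Theorem \ref{thm:main} shows that generic rigidity is $\Sigma^0_1$-hard. We have no matching upper bound, because a flex of a general infinite framework is not described by a finite amount of data. Is the set of rigid periodic frameworks with rational coordinates arithmetical?

\begin{thebibliography}{99}

\bibitem{AR} L.~Asimow and B.~Roth. The rigidity of graphs. \emph{Trans. Amer. Math. Soc.}, 245:279--289, 1978.

\bibitem{Berger} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem{BC} V.~D. Blondel and V.~Canterini. Undecidable problems for probabilistic automata of fixed dimension. \emph{Theory Comput. Syst.}, 36:231--245, 2003.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BS} C.~S. Borcea and I.~Streinu. Periodic frameworks and flexibility. \emph{Proc. R. Soc. A}, 466:2633--2649, 2010.

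\bibitem{CSS} R.~Connelly, J.~D. Shen and A.~D. Smith. Ball packings with periodic constraints. \emph{Discrete Comput. Geom.}, 52:754--779, 2014.

\bibitem{Eppstein} D.~Eppstein. Computational complexities of folding. arXiv:2410.07666, 2024.

\bibitem{GK} Yu.~Gurevich and I.~Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.}, 13:319--321, 1972.

\bibitem{KM} M.~Kapovich and J.~J. Millson. Universality theorems for configuration spaces of planar linkages. \emph{Topology}, 41:1051--1107, 2002.

\bibitem{KP} E.~Kastis and S.~C. Power. The first-order flexibility of a crystal framework. arXiv:1802.00980, 2018.

\bibitem{Kempe} A.~B. Kempe. On a general method of describing plane curves of the $n$th degree by linkwork. \emph{Proc. London Math. Soc.}, 7:213--216, 1876.

\bibitem{Laman} G.~Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.}, 4:331--340, 1970.

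\bibitem{MT} J.~Malestein and L.~Theran. Generic combinatorial rigidity of periodic frameworks. \emph{Adv. Math.}, 233:291--331, 2013.

\bibitem{MTultra} J.~Malestein and L.~Theran. Ultrarigid periodic frameworks. arXiv:1404.2319, 2014.

\bibitem{NR} A.~Nixon and E.~Ross. Periodic rigidity on a variable torus using inductive constructions. arXiv:1204.1349, 2012.

\bibitem{OP} J.~C. Owen and S.~C. Power. Infinite bar-joint frameworks, crystals and operator theory. \emph{New York J. Math.}, 17:445--490, 2011.

\bibitem{Paterson} M.~S. Paterson. Unsolvability in $3\times3$ matrices. \emph{Stud. Appl. Math.}, 49:105--107, 1970.

\bibitem{Post} E.~L. Post. A variant of a recursively unsolvable problem. \emph{Bull. Amer. Math. Soc.}, 52:264--268, 1946.

\bibitem{RossThesis} E.~Ross. \emph{Geometric and combinatorial rigidity of periodic frameworks as graphs on the torus}. PhD thesis, York University, 2011.

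\bibitem{Ross} E.~Ross. Inductive constructions for frameworks on a two-dimensional fixed torus. \emph{Discrete Comput. Geom.}, 54:78--109, 2015.

\bibitem{Ruohonen} K.~Ruohonen. Reversible machines and Post's correspondence problem for biprefix morphisms. \emph{Elektron. Informationsverarb. Kybernet.}, 21:579--595, 1985.

\bibitem{Sipser} M.~Sipser. \emph{Introduction to the Theory of Computation}. Cengage, third edition, 2013.

\end{thebibliography}

\end{document}
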